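\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks \numberwithin{equation}{section}

\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\qd}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Topological defects, Hauptmoduls, and non-invertible Moonshine}
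\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which topological defects of the Monster VOA $V^\natural$ have a Hauptmodul as their McKay-Thompson series. First, we show that a simple defect with this property has integral squared quantum dimension, and is invertible if it is self-dual. This excludes all duality defects. Next, we consider Moonshine categories, in which every simple defect has the property. We prove that they are finite, that their global dimensions divide a universal constant, and that a Moonshine category containing the Monster has no other simple objects. Finally, we show that non-invertible Moonshine nevertheless exists. We compute the series of a family of defects coming from the Leech lattice, determine exactly which of them are Hauptmoduls, and obtain Moonshine categories with simple objects of dimension $3$. In particular, there is no largest Moonshine category, which answers a question of Volpato.
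\end{abstract}

\section{Introduction}

Monstrous moonshine \cite{CN,Bor} asserts that the graded trace $T_g$ of every element $g$ of the Monster group $\MM$ on the vertex operator algebra (VOA) $V^\natural$ \cite{FLM} is a Hauptmodul for a genus zero group. Automorphisms are the invertible members of a larger class of symmetries, the topological defect lines (see \cite{FFRS,BT,CLSWY} for the physics and \cite{MR,DNRX1,GR} for VOAs). Every defect $\CL$ has a graded trace $T_\CL$, and one can ask how much of moonshine survives.

The evidence so far has been negative. Lin and Shao \cite{LS} found that the series of the Kramers-Wannier defect has a genus zero invariance group but is not a Hauptmodul. Fosbinder-Elkins and Harvey \cite{FH} found examples of positive genus. Volpato \cite{V24} gave a formula for the series of the duality defect $\CN_g$ of every non-anomalous Fricke element $g$. More recently, Honda, Kaidi and Orii \cite{HKO} determined the invariance groups in $PSL_2(\ZZ)$ for certain parafermionic defects, and parafermionic defects for all non-anomalous Fricke elements were constructed in \cite{V26}. These works treat particular families. As far as we know, no general obstruction to the Hauptmodul property has been given, and no category with non-invertible simple objects has been shown to have it.

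Problem 2 of \cite{V24} asks for the largest category, or categories, of defects in which every simple object has a Hauptmodul as its series, with emphasis on those containing the Monster. It is suggested there that such a \emph{Moonshine category} might be finite, and that exotic categories might produce irrational Hauptmoduls. We solve the problem for categories containing the Monster, prove the finiteness, and show that other Moonshine categories exist. The article is organized in this way:
\begin{itemize}
\item In section \ref{s:gen}, we list the standard properties of defects that we use and verify them when the preserved subVOA is rational. For general, possibly infinite, categories they serve as the definition.
\item In section \ref{s:cusps}, we prove that if $\CL$ is simple and $T_\CL$ is a Hauptmodul, then every non-zero Frobenius-Schur indicator of $\CL$ has absolute value equal to the quantum dimension $\qd\CL$, and $\qd\CL^2\in\ZZ$. As a consequence, none of the series $T_{\CN_g}$, $g\neq1$, of \cite{V24} is a Hauptmodul.
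\item In section \ref{s:finite}, we prove that every Moonshine category is finite, with global dimension dividing a fixed integer.
\item In section \ref{s:max}, we prove that a Moonshine category containing the Monster has no further simple objects.
\item In section \ref{s:Leech}, we derive a formula for the series of defects of dimension $p=2,3,5,7,13$ attached to the rational points of the Leech torus, and classify the Hauptmoduls among them. We obtain Moonshine categories of global dimension $27$ whose non-invertible simple objects have series $3T_{3A}$ or $3T_{3B}$.
\end{itemize}

\section{Generalities on categories of defects}\label{s:gen}

We write $V=V^\natural$, $q=e^{2\pi i\tau}$, $\Delta=\eta^{24}$, and denote by $M(h)$ the subspace of conformal weight $h$ in a graded space $M$. Recall from \cite{FLM} that $V(1)=0$, that $V(2)$ generates $V$, and that $V(2)$ is the sum of the line through the conformal vector and an irreducible $\MM$-module of dimension $196883$.

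Let $\calC$ be a unitary, rigid, semisimple tensor category with simple unit $\CI$. It may have infinitely many simple objects. We write $XY$ for the tensor product and $\qd X$ for the quantum dimension, so that a simple $\CL$ is invertible if and only if $\qd\CL=1$. The evaluation morphisms are $\ev:\CL^*\CL\to\CI$ and $\widetilde\ev:\CL\CL^*\to\CI$.

The Frobenius-Schur indicator $\nu_n(X)$ is the trace of the cyclic rotation on $\Hom(\CI,X^n)$, see \cite{NS07}. It is an algebraic integer, because the rotation has order dividing $n$. For simple $\CL$, one has $\nu_2(\CL)=\pm1$ if $\CL\cong\CL^*$, and $\nu_2(\CL)=0$ otherwise.

We call $\calC$ a \emph{defect category} of $V$ if it comes with the following structure.
\begin{enumerate}
\item[(D1)] There is a representation $X\mapsto\hat X$ of the Grothendieck ring on $V$, commuting with the Virasoro algebra, with $\hat X|0\rangle=\qd X|0\rangle$. Each $V(n)$ has a Hilbert norm in which $\|\hat X\|\le\qd X$ for all $X$. The preserved subspace $\ker(\hat X-\qd X)$ is a subVOA, and $\hat X\in\MM$ if $X$ is invertible. We set
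\begin{equation}
T_X(\tau):=\Tr_V(\hat Xq^{L_0-1})=\qd Xq^{-1}+O(q)\ .
\end{equation}
\item[(D2)] There is a linear functor $X\mapsto V_X$, $f\mapsto f_*$, to vector spaces graded by weights $h\ge0$, with $V_\CI=V$, $\dim V_X(0)=\dim\Hom(\CI,X)$, and
\begin{equation}\label{S}
T_X(-1/\tau)=\sum_h\dim V_X(h)\,q^{h-1}\ .
\end{equation}
\item[(D3)] For every $n\geq 1$,
\begin{equation}\label{FS}
\lim_{\Imag\tau\to\infty}q\,T_X\Bigl(\frac{\tau}{1-n\tau}\Bigr)=\nu_n(X)\ .
\end{equation}
\item[(D4)] There are operator products, sending $u\in V_X$ and $v\in V_Y$ to a formal series $u(z)v$ with coefficients in $V_{XY}$, and weight-preserving linear maps $\sw_\CL:V_X\to V_{\CL X\CL^*}$. Both are natural in $X$ and $Y$, and
\begin{equation}\label{sweep}
\hat\CL=\widetilde\ev_*\circ\sw_\CL\ \text{ on }V\ ,\qquad
\sw_\CL\bigl(u(z)v\bigr)=(1\otimes\ev\otimes1)_*\bigl((\sw_\CL u)(z)\,\sw_\CL v\bigr)\ .
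\end{equation}
For invertible objects, the $V_X$ are the usual twisted modules and the products are the usual intertwining operators.
\end{enumerate}
These are the ordinary rules for topological lines \cite{CLSWY}. Eq.~\eqref{S} exchanges the two cycles of a torus. In \eqref{FS}, the line winds $n$ times in the time direction and once in the space direction, so the amplitude is the trace of a rotation on $V_{X^n}$, whose weight zero subspace is $\Hom(\CI,X^n)$. The map $\sw_\CL$ pulls a line around an operator, and \eqref{sweep} says that it can be pulled around two operators one at a time.

\bigskip

In the rational case these rules are theorems. Let $W\subset V$ be a strongly rational, conformally embedded subVOA. Then $V$ is a commutative algebra in the modular category $\Rep(W)$ \cite{Hua,HKL}, and the defects preserving $W$ form the fusion category $\calC_W$ of $V$-modules in $\Rep(W)$. The next statement collects known results.

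\begin{proposition}\label{p:rational}
Suppose that $\calC_W$ is unitary and that all simple $W$-modules other than $W$ have positive weights. Then $\calC_W$ is a defect category.
\end{proposition}

\begin{proof}
Since $V$ is holomorphic, the free module functor $F:\Rep(W)\to\calC_W$ identifies $\Rep(W)$ with the Drinfeld centre of $\calC_W$ \cite{DMNO}. Let $\beta_{\mu,\CL}:F(\mu)\CL\to\CL F(\mu)$ be the half-braidings, which may be taken unitary \cite{Gal}. Let $V_X$ be the $W$-module underlying $X$. By adjunction,
\[
V_X=\bigoplus_{\mu\text{ simple}}\Hom(F(\mu),X)\otimes\mu\ .
\]
Define $\sw_\CL$ on the multiplicity spaces by sending $f:F(\mu)\to X$ to
\[
F(\mu)\xrightarrow{1\otimes\mathrm{coev}}F(\mu)\CL\CL^*\xrightarrow{\beta_{\mu,\CL}\otimes1}\CL F(\mu)\CL^*\xrightarrow{1\otimes f\otimes1}\CL X\CL^*\ ,
\]
and define $\hat\CL$ by \eqref{sweep}. The operator product is the canonical intertwining operator into $V_X\boxtimes_WV_Y$, followed by the projection to $V_{XY}$. On multiplicity spaces it is the tensor product of morphisms. The second identity in \eqref{sweep} therefore follows from $\beta_{\mu\boxtimes\mu',\CL}=(\beta_{\mu,\CL}\otimes1)(1\otimes\beta_{\mu',\CL})$ and the zigzag identity.

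The operators $\hat X$ form the fusion action of \cite{DNRX1,DNRX2}. It is shown there that this is a representation, that the fixed points of a fusion subcategory form a subalgebra, and that invertible objects are the twisted modules of the automorphisms by which they act. The matrix element of $\hat X$ between $f,f'\in\Hom(F(\mu),\CI)$ is the categorical trace of $(1\otimes f)\beta_{\mu,X}(f'^\dagger\otimes1)\in\End(X)$, which gives $\|\hat X\|\le\qd X$. By this bound, a vector preserved by $X$ is preserved by every summand of every power of $X$. So $\ker(\hat X-\qd X)$ is the fixed subalgebra of the subcategory generated by $X$. This proves (D1) and (D4).

Let $\chi_\mu$, $\theta_\mu$, $d_\mu$ be the character, twist and dimension of $\mu$. The trace of $\hat X$ on $\Hom(F(\mu),\CI)$ is a generalized Frobenius-Schur indicator \cite{DNRX2}. By \cite[Cor.~5.6]{NS10} it equals $\sum_\rho[V_X:\rho]S_{\rho\mu}$, up to replacing $\mu$ by its dual, which does not change $\chi_\mu$. The normalized categorical $S$-matrix also transforms the characters \cite{Zhu,Hua,DLN}, so
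\[
T_X(\tau)=\sum_\rho[V_X:\rho]\,\chi_\rho(-1/\tau)\ .
\]
Only the vacuum module has a vector of weight zero, and (D2) follows. Since $c=24$, we also get
\[
T_X\Bigl(\frac\tau{1-n\tau}\Bigr)=\sum_\rho[V_X:\rho]\,\chi_\rho(n-1/\tau)=\sum_{\rho,\mu}[V_X:\rho]\,\theta_\rho^nS_{\rho\mu}\,\chi_\mu(\tau)\ .
\]
The coefficient of $q^{-1}$ is $(\dim\calC_W)^{-1}\sum_\rho[V_X:\rho]\theta_\rho^nd_\rho$. This is $\nu_n(X)$ by \cite[Thm.~4.1]{NS07}, which proves (D3).
\end{proof}

Two remarks apply to any defect category. If $X$ is simple and $\hat X=\qd X\,\mathrm{id}$, then $T_X$ is a multiple of $J=T_\CI$, so $V_X(0)\ne0$ and $X\cong\CI$. Consequently, an invertible object is determined by the element $g\in\MM$ by which it acts, and we denote it by $\CL_g$.

\bigskip

We say that $T_\CL$ is a \emph{Hauptmodul} if there is a discrete group $\Gamma_\CL\subset PSL_2(\RR)$, commensurable with $PSL_2(\ZZ)$, such that $T_\CL$ maps the compactification of $\Gamma_\CL\backslash\mathbb H$ isomorphically onto the Riemann sphere. As in \cite{V24}, the leading coefficient need not be $1$. Since $T_\CL$ separates the orbits of $\Gamma_\CL$, this group is the full invariance group of $T_\CL$. Commensurability is the weaker of the two conditions on $\Gamma_\CL$ proposed in \cite{V24}, and it is automatic in the rational case \cite{DLN}.

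A \emph{Moonshine category} is a defect category in which $T_\CL$ is a Hauptmodul for every simple $\CL$.

\section{Duality defects and the genus zero property}\label{s:cusps}

A Hauptmodul has only one pole on its modular curve. For automorphisms, the relation between this fact and the spectra of the twisted sectors goes back to Tuite \cite{Tui}. For non-invertible defects, the leading coefficients of the poles give additional information.

\begin{lemma}\label{l:cusp}
Let $T_\CL$ be a Hauptmodul and $\gamma\in SL_2(\ZZ)$. If $T_\CL(\gamma\tau)$ is unbounded as $\Imag\tau\to\infty$, then $T_\CL(\gamma\tau)=T_\CL(a\tau+b)$ for some $a>0$ and $b\in\RR$. In particular, if the lowest weight $h$ of $V_\CL$ is less than $1$, then
\begin{equation}\label{Fricke}
\dim V_\CL(h)=\qd\CL\ ,\qquad T_\CL(-1/\tau)=T_\CL\bigl((1-h)\tau\bigr)\ .
\end{equation}
\end{lemma}

\begin{proof}
The cusp $\gamma\infty$ is a pole, so $\gamma\infty=\delta\infty$ for some $\delta\in\Gamma_\CL$. Then $\delta^{-1}\gamma$ fixes $\infty$ and has the form $\tau\mapsto a\tau+b$. For $\gamma\tau=-1/\tau$, the leading terms in \eqref{S} give $a=1-h$ and $\dim V_\CL(h)=\qd\CL e^{-2\pi ib}$. Both dimensions are positive, so $b\in\ZZ$.
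\end{proof}

\begin{theorem}\label{th:obstruction}
Let $\CL$ be a simple defect of dimension $d$, and suppose that $T_\CL=\sum_nc_nq^n$ is a Hauptmodul. Then:
\begin{enumerate}
\item $|\nu_n(\CL)|\in\{0,d\}$ for all $n\ge1$.
\item If $\CL\cong\CL^*$, then $\CL$ is invertible.
\item $\Gamma_\CL$ contains a principal congruence subgroup $\Gamma(N)$.
\item $d^2\in\ZZ$, and $c_n\in d^n\,\QQ$ for all $n$. If $d\in\ZZ$, then $\Gamma_\CL$ contains $\Gamma_0(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\nu_n(\CL)\neq0$. By \eqref{FS}, lemma \ref{l:cusp} applies to $\gamma\tau=\tau/(1-n\tau)$. Comparing leading terms gives $a=1$ and $\nu_n(\CL)=de^{-2\pi ib}$. This proves (1), and (2) is the case $n=2$.

Let $f(\tau)=T_\CL(-1/\tau)$. It is a modular function for a finite index subgroup of $SL_2(\ZZ)$, so it has an integral period $w$. By \eqref{S}, all weights of $V_\CL$ lie in $\frac1w\ZZ$, and $\Delta f\in\ZZ[[q^{1/w}]]$. The unbounded denominators theorem \cite{CDT} states that a modular form of integral weight for a finite index subgroup, holomorphic on $\mathbb H$, meromorphic at the cusps and with integral Fourier coefficients, is modular for a congruence subgroup. Hence $f$ is invariant under some $\Gamma(N)$. This subgroup is normal in $SL_2(\ZZ)$, and (3) follows.

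For (4), we use the right action of $GL_2(\ZZ/N\ZZ)$ on the field of modular functions of level $N$ with coefficients in $\QQ(\zeta_N)$ \cite[Ch.~6]{Shi}. The subgroup $SL_2$ acts by modular transformations, and $\mathrm{diag}(1,l)$ acts on the coefficients by $\sigma_l:\zeta_N\mapsto\zeta_N^l$. The function $f$ is fixed by every $\mathrm{diag}(1,l)$, and $T_\CL=f|S$ with $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. In particular, $c_n\in\QQ(\zeta_N)$. The identity
\[
S\,\mathrm{diag}(1,l)=\mathrm{diag}(1,l)\,S\,\mathrm{diag}(l^{-1},l)
\]
then gives
\begin{equation}\label{Galois}
\sum_n\sigma_l(c_n)q^n=T_\CL(\gamma_l\tau)\ ,
\end{equation}
where $\gamma_l\in SL_2(\ZZ)$ is congruent to $\mathrm{diag}(l^{-1},l)$ modulo $N$.

The left side of \eqref{Galois} starts with $\sigma_l(d)q^{-1}$. By lemma \ref{l:cusp}, it equals $T_\CL(\tau+b)$, with $\sigma_l(d)=de^{-2\pi ib}$. A real cyclotomic number has only real conjugates, so $\epsilon:=e^{2\pi ib}=\pm1$. Thus $\sigma_l(d)=\epsilon d$ and $\sigma_l(c_n)=\epsilon^nc_n$. As this holds for all $l$, the numbers $d^2$ and $c_n/d^n$ are rational. By (3) and \eqref{FS}, $d=\nu_N(\CL)$ is an algebraic integer, so $d^2\in\ZZ$.

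If $d\in\ZZ$, then \eqref{Galois} shows that all $\gamma_l$ lie in $\Gamma_\CL$. Together with $\Gamma(N)$ and $\tau\mapsto\tau+1$, they generate $\Gamma_0(N)$.
\end{proof}

\begin{corollary}
The series of the duality defect of a Tambara-Yamagami category, for any non-trivial abelian group, is not a Hauptmodul. The same holds for Fibonacci defects, and for all non-invertible simple defects with $su(2)_k$ or $so(3)_k$ fusion rules.
\end{corollary}

Indeed, all these defects are self-dual. For the defects $\CN_g$ of \cite{V24}, with $g$ of order $N>1$, the reason is concrete. The series begins with $\sqrt N\,q^{-1}$ at $\infty$ and with $\pm q^{-1}$ at the cusp $1/2$, so these two poles are inequivalent under the invariance group. Part (4) of the theorem also shows that a defect Hauptmodul has its coefficients in $\QQ(d)$, a field of degree at most two.

\section{Finiteness of Moonshine categories}\label{s:finite}

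As noted in \cite{V24}, a finite list of possible series does not obviously bound the number of simple defects. In fact, we show in section \ref{s:Leech} that arbitrarily many simple defects can share one Hauptmodul. Closure under fusion is therefore essential in the next theorem. Its proof adapts two classical arguments about linear groups: Burnside's finiteness criterion, and Schur's bound on the order obtained from the integrality of averaged traces.

\begin{theorem}\label{th:finite}
There is a positive integer $B$ such that every Moonshine category $\calC$ has finitely many simple objects, and $\dim\calC=\sum_{\CL\text{ simple}}\qd\CL^2$ is an integer dividing $B$.
\end{theorem}

\begin{proof}
Let $\calF$ be the set of all functions $T_\CL/\qd\CL$, where $\CL$ is a simple object of any defect category and $T_\CL$ is a Hauptmodul. We first show that $\calF$ is finite.

Every element of $\calF$ has the form $q^{-1}+\sum_{n\ge1}a_nq^n$. The $a_n$ are real, because \eqref{S} shows that the function is real on the imaginary axis. They do not all vanish, because $q^{-1}$ is not modular. By Thompson's theorem \cite{Tho,Cum}, the genus zero discrete subgroups of $PSL_2(\RR)$ containing some $\Gamma(N)$ fall into finitely many conjugacy classes. Each has finitely many cusps. By theorem \ref{th:obstruction}(3), the groups $\Gamma_\CL$ therefore fall into finitely many classes under conjugation by the maps $\tau\mapsto a\tau+b$.

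Two elements $f,f'\in\calF$ with groups in the same class satisfy $f'(\tau)=uf(a\tau+b)+v$. Their expansions force $a=1$, $v=0$ and $a_n'=e^{2\pi i(n+1)b}a_n$. For a given $f$, reality of the coefficients leaves finitely many values of $b$ modulo $\ZZ$. Hence $\calF$ is finite.

Let $E$ be the complex span of $\calF$. Since $E$ is finite dimensional, there is an $m$ such that an element of $E$ is determined by its coefficients of $q^{-1},\dots,q^{m-1}$. Define a linear functional on $E$ by
\[
\alpha(f):=\lim_{\Imag\tau\to\infty}q\,f(-1/\tau)\ .
\]
By (D2), the limit exists and $\alpha(T_X)=\dim\Hom(\CI,X)$. In particular, $\alpha$ takes only the values $0$ and $1$ on $\calF$.

Now let $\calC$ be a Moonshine category, so that $T_a\in E$ for every $a$ in its complexified Grothendieck ring. Suppose that $a=\sum a_\CL[\CL]$ acts as zero on $V(0)\oplus\dots\oplus V(m)$, and set $a^*=\sum\bar a_\CL[\CL^*]$. Then $a^*a$ also acts as zero on this space, so $T_{a^*a}=0$. Therefore
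\[
0=\alpha(T_{a^*a})=\sum_\CL|a_\CL|^2\ ,
\]
and $a=0$. The Grothendieck ring thus embeds in $\bigoplus_{n\le m}\End V(n)$, and $\calC$ is finite.

By theorem \ref{th:obstruction}(4), each $\qd\CL^2$ is an integer, and so is $D=\dim\calC$. The element $D^{-1}\sum_\CL\qd\CL[\CL]$ is idempotent. Its graded trace
\[
\chi=\sum_\CL\frac{\qd\CL^2}{D}\,\frac{T_\CL}{\qd\CL}
\]
therefore has integral coefficients, and $\alpha(\chi)=1/D$. Let $E_\ZZ$ be the group of series with integral coefficients in the rational span of $\calF$. It embeds in $\ZZ^{m+1}$, so $\alpha(E_\ZZ)$ is a finitely generated subgroup of $\QQ$. It contains $\alpha(J)=1$, and hence equals $\frac1B\ZZ$ for a positive integer $B$ independent of $\calC$. Since $\chi\in E_\ZZ$, we conclude that $D$ divides $B$.
\end{proof}

It follows that every Moonshine category is contained in a maximal one. By Ocneanu rigidity \cite{ENO}, only finitely many fusion categories, up to equivalence, occur as Moonshine categories.

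\section{Moonshine categories containing the Monster}\label{s:max}

\begin{theorem}\label{th:max}
Let $\calC$ be a Moonshine category containing $\CL_g$ for every $g\in\MM$. Then every simple object of $\calC$ is isomorphic to some $\CL_g$.
\end{theorem}

The proof uses the free fermion in the twisted sector of a $2A$ involution \cite{Hoe,LS}. Let us recall the relevant facts. The Monster has two classes of involutions, and
\[
T_{2A}(-1/\tau)=q^{-1/2}+O(q^{1/2})\ ,\qquad T_{2B}(-1/\tau)=24+O(q^{1/2})\ .
\]
So $V_{\CL_t}(1/2)$ vanishes for $t\in2B$, and is spanned by a single vector $\psi_t$ for $t\in2A$. In the latter case we fix an isomorphism $m_t:\CL_t\CL_t\to\CI$, normalized so that
\begin{equation}\label{fermion}
\Psi_t(z):=(m_t)_*\bigl(\psi_t(z)\psi_t\bigr)=z^{-1}|0\rangle+2z\,e_t+O(z^2)\ .
\end{equation}
Here $e_t\in V(2)$ is the stress tensor of the fermion, the Virasoro vector of central charge $1/2$ associated with $t$ \cite{Miy}. The Monster permutes the $e_t$. They are neither proportional nor orthogonal to the conformal vector of $V$, so they span $V(2)$.

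The first step is to show that the Hauptmodul property allows no other operators of weight $1/2$.

\begin{lemma}\label{l:half}
Let $X$ be a simple defect such that $T_X$ is a Hauptmodul and $V_X(1/2)\neq0$. Then $X\cong\CL_t$ for some $t\in2A$.
\end{lemma}

\begin{proof}
Clearly $X\not\cong\CI$, so the lowest weight $h$ of $V_X$ satisfies $0<h\le1/2$. It is rational, as we saw in the proof of theorem \ref{th:obstruction}. Put $N=1/(1-h)$, so that $1<N\le2$. By \eqref{Fricke}, $\Gamma_X$ contains $\tau\mapsto-1/N\tau$, and hence $\tau\mapsto-1/N(\tau+1)$. The latter transformation has squared trace $N<4$. It is an elliptic element of a discrete group, so it has finite order, and $N$ is an algebraic integer. Therefore $N=2$.

Conjugating $\tau\mapsto\tau+1$ by $\tau\mapsto-1/2\tau$, we find that $\Gamma_X$ contains $\tau\mapsto\tau/(1-2\tau)$. Now \eqref{FS} gives $\nu_2(X)=\qd X$. Since $\nu_2(X)\in\{0,\pm1\}$, the defect $X$ is invertible and self-dual. Thus $X\cong\CL_t$ for an involution $t$, which must lie in $2A$.
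\end{proof}

\begin{proof}[Proof of theorem \ref{th:max}]
Let $\CL$ be a simple object of dimension $d$. By lemma \ref{l:half} and semisimplicity, every object $X$ of $\calC$ satisfies
\begin{equation}\label{half}
V_X(1/2)\cong\bigoplus_{t\in2A}\Hom(\CL_t,X)\ ,
\end{equation}
where $j\in\Hom(\CL_t,X)$ corresponds to $j_*\psi_t$.

\emph{Step 1: $\CL$ normalizes the Monster.} Let $t\in2A$. By cyclicity of the trace, $\CL\CL_t\CL^*$ and $\CL_t\CL^*\CL$ have the same series. By \eqref{S}, their twisted sectors have the same graded dimension. The second object contains $\CL_t$, so both sectors contain a vector of weight $1/2$. By \eqref{half}, there is $t'\in2A$ with $\Hom(\CL_{t'},\CL\CL_t\CL^*)\neq0$. This space is isomorphic to $\Hom(\CL_{t'}\CL,\CL\CL_t)$, and both objects here are simple, so
\begin{equation}\label{normal}
\CL\CL_t\cong\CL_{t'}\CL\ .
\end{equation}
The class $2A$ generates $\MM$. Hence for every $k\in\MM$ there is $k'\in\MM$ with $\CL\CL_k\cong\CL_{k'}\CL$.

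\emph{Step 2: $t'$ is unique.} Consider the subgroup $R=\{g\in\MM\mid\CL\CL_g\cong\CL\}$. For $g\in R$ and $k\in\MM$,
\[
\CL\CL_{kgk^{-1}}\cong\CL_{k'}\CL\CL_g\CL_{k^{-1}}\cong\CL_{k'}\CL\CL_{k^{-1}}\cong\CL\ .
\]
So $R$ is normal, and is either trivial or all of $\MM$.

Suppose that $R$ contains an element $g$ of class $3C$. The multiples of $\CL$ then form a module category of rank one over the subcategory generated by $\CL_g$. The associator of this subcategory is therefore trivial in $H^3(\ZZ_3,U(1))$, and $\nu_3(\CL_g)=1$. On the other hand, $T_g(\tau)=j(3\tau)^{1/3}$, so that $T_g(-1/\tau)\in q^{-1/9}\ZZ[[q^{1/3}]]$. This implies
\[
T_g\Bigl(\frac{\tau}{1-3\tau}\Bigr)=e^{-2\pi i/3}\,T_g(\tau)\ ,
\]
which contradicts \eqref{FS}. Hence $R$ is trivial. The same argument for $\CL^*$ shows that $\CL_g\CL\cong\CL$ only for $g=1$. So $t'$ in \eqref{normal} is determined by $t$.

\emph{Step 3: $\hat\CL/d$ permutes the vectors $e_t$.} By step 2 and \eqref{half}, we have $\sw_\CL\psi_t=j_*\psi_{t'}$ for some morphism $j:\CL_{t'}\to\CL\CL_t\CL^*$. By \eqref{sweep} and naturality,
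\[
\hat\CL\,\Psi_t(z)=\phi_*\bigl(\psi_{t'}(z)\psi_{t'}\bigr)\ ,\qquad
\phi=\widetilde\ev\circ(1\otimes m_t\otimes1)\circ(1\otimes\ev\otimes1)\circ(j\otimes j)\ .
\]
The morphism $\phi$ lies in $\Hom(\CL_{t'}\CL_{t'},\CI)=\CC\,m_{t'}$, so $\hat\CL\Psi_t(z)=\kappa\Psi_{t'}(z)$ for a scalar $\kappa$. The coefficient of $z^{-1}$ in \eqref{fermion} gives $\kappa=d$, and the coefficient of $z$ then gives
\begin{equation}
\hat\CL e_t=d\,e_{t'}\ .
\end{equation}
The dual of \eqref{normal} is $\CL^*\CL_{t'}\cong\CL_t\CL^*$, so in the same way $\hat\CL^*e_{t'}=d\,e_t$. As the $e_t$ span $V(2)$, the object $\CL^*\CL$ acts on $V(2)$ as multiplication by its dimension $d^2$.

\emph{Step 4: $\CL$ is invertible.} Decompose $\CL^*\CL=\sum_Xn_XX$ into simple objects. Then $\sum n_X\qd X=d^2$, and for $v\in V(2)$ we have
\[
v=\sum_X\frac{n_X\qd X}{d^2}\,\frac{\hat Xv}{\qd X}\ .
\]
By (D1), this is a convex combination of vectors of norm at most $\|v\|$. A Hilbert norm is strictly convex, so $\hat Xv=\qd Xv$ whenever $n_X\ne0$. The subVOA preserved by such an $X$ contains $V(2)$, and is therefore all of $V$. As remarked in section \ref{s:gen}, this forces $X\cong\CI$. Since $\CL$ is simple, $n_\CI=1$, and $\CL^*\CL\cong\CI$.
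\end{proof}

It was speculated in \cite{V24} that the defects preserving Carnahan's self-dual integral form of $V^\natural$ might form a Moonshine category. That form is invariant under the Monster. By theorem \ref{th:max}, the speculation holds if and only if the category of such defects has no non-invertible simple object.

\section{Non-invertible Moonshine from the Leech lattice}\label{s:Leech}

Let $U$ be the lattice VOA of the Leech lattice $\Lambda$. Let $p\in\{2,3,5,7,13\}$, let $g\in Co_0$ be a fixed-point-free isometry of order $p$, and let $H=\langle\hat g\rangle\cong\ZZ_p$ be generated by a lift of $g$ to $U$. The orbifold of $U$ by $H$ is $V^\natural$ \cite{FLM,CLS,ALY}. Automorphisms of $U$ that do not normalize $H$ become non-invertible defects of the orbifold. This mechanism is well known \cite{FFRS,BT,AGHV}, and the case $p=2$ is discussed in \cite{V24}. We need the following precise version.

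Let $G\subset\Aut(U)$ be a finite solvable group containing $H$, and let $W=U^G\subset U^H\subset V$. Then $W$ is strongly rational \cite{CM}. Its simple modules occur in the twisted sectors $U_y$, $y\in G$ \cite{DRX}, so all of them except $W$ have positive weights. The category of $U$-modules in $\Rep(W)$ is $\mathrm{Vec}_G^\omega$ for some $3$-cocycle $\omega$, with the simple object $y$ given by $U_y$ \cite{Kir}. Let $F_U:\Rep(W)\to\mathrm{Vec}_G^\omega$ be the free module functor.

Every holomorphic extension of $W$ corresponds to a twisted group algebra $A\in\mathrm{Vec}_G^\omega$ of a subgroup $H'\subseteq G$. The part of the extension consisting of $W$-modules from the untwisted sector is the algebra $U^{H'}$. The modules of the extension in $\Rep(W)$ form the category of $A$-bimodules, with free module functor $\mu\mapsto F_U(\mu)\otimes A$ \cite{Ost,DMNO,DS}. For the extension $V$ we may thus take $H'=H$, and $A$ is unique because $H$ is cyclic. The bimodule category is unitary, so $\calC_W$ is a defect category by proposition \ref{p:rational}.

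For $y\in G$, the free bimodule $X_y=A\otimes y\otimes A$ is a defect of dimension $p$. By adjunction,
\begin{align*}
\dim\End(X_y)&=\dim\Hom(y,A\otimes y\otimes A)=|H\cap yHy^{-1}|\ ,\\
[V_{X_y}:\mu]&=\dim\Hom(y,F_U(\mu)\otimes A)=\sum_{h\in H}[U_{yh}:\mu]\ .
\end{align*}
So $X_y$ is simple when $y$ does not normalize $H$, and two such defects are isomorphic exactly when the double cosets $HyH$ agree. The proof of \eqref{S} in proposition \ref{p:rational} applies equally to $U$, and the second line gives
\begin{equation}\label{free}
T_{X_y}(\tau)=\sum_{h\in H}\Tr_U(yh\,q^{L_0-1})\ .
\end{equation}

\bigskip

Let $x\in\Lambda\otimes\QQ$, and let $\sigma_x\in\Aut(U)$ act by $e^{2\pi i\lambda\cdot x}$ on the states of momentum $\lambda\in\Lambda$. The group $G=\langle\hat g,\sigma_x\rangle$ is finite and solvable, and $\sigma_x$ normalizes $H$ if and only if $(1-g)x\in\Lambda$. When $(1-g)x\notin\Lambda$, we therefore get a simple defect $\CL_x:=X_{\sigma_x}$ of dimension $p$. Set
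\[
r=\frac{24}{p-1}\ ,\qquad t_p(\tau)=\Bigl(\frac{\eta(\tau)}{\eta(p\tau)}\Bigr)^r\ ,\qquad Z_x(\tau)=\frac1{\Delta(\tau)}\sum_{\lambda\in\Lambda}e^{2\pi i\lambda\cdot x}q^{\lambda^2/2}\ .
\]
The function $t_p$ is invariant under $\Gamma_0(p)$ and satisfies $t_p(-1/\tau)=p^{r/2}/t_p(\tau/p)$. Moreover \cite{CN},
\[
T_{pB}=t_p+r\ ,\qquad T_{pA}=t_p+r+p^{r/2}/t_p\ .
\]
Recall that $\Lambda$ has minimal norm $4$ and covering radius $\sqrt2$. The points at distance $\sqrt2$ from $\Lambda$ are its deep holes \cite{CS}.

\begin{theorem}\label{th:Leech}
Let $x\in\Lambda\otimes\QQ$ with $(1-g)x\notin\Lambda$. Then
\begin{equation}\label{formula}
T_{\CL_x}=Z_x+(p-1)\,t_p\ .
\end{equation}
This series is a Hauptmodul if and only if $p$ is odd, $px\in\Lambda$, and one of the following holds:
\begin{enumerate}
\item[(A)] Each of $x,2x,\dots,(p-1)x$ is the centre of a regular simplex with $p$ vertices in $\Lambda$ and edges of norm $4$. In this case $T_{\CL_x}=p\,T_{pA}$.
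\item[(B)] Each of $x,2x,\dots,(p-1)x$ is a deep hole. In this case $T_{\CL_x}=p\,T_{pB}$.
\end{enumerate}
Case (B) occurs for $p=3,5,7,13$, and case (A) occurs for $p=3$.
\end{theorem}

\begin{proof}
The term $h=1$ in \eqref{free} is $Z_x$. For $h\neq1$, only the states of zero momentum contribute, and their trace is $t_p$. This proves \eqref{formula}.

For $\gamma\in SL_2(\ZZ)$ with bottom row $(c,d)$, the transformation law of the Jacobi theta function of $\Lambda$ gives
\begin{equation}\label{theta}
Z_x(\gamma\tau)=\frac{e^{\pi icd\,x^2}}{\Delta(\tau)}\sum_{\lambda\in\Lambda}e^{2\pi id\,\lambda\cdot x}\,q^{(\lambda+cx)^2/2}\ .
\end{equation}
We also need an elementary inequality. Suppose that $u_1,\dots,u_p$ lie in one coset of $\Lambda$, have the same norm $\rho$, and sum to zero. Any other vector $u$ in the coset satisfies $4p\le\sum_i(u-u_i)^2=p(u^2+\rho)$, that is,
\begin{equation}\label{gap}
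u^2\ge4-\rho\ .
\end{equation}

\emph{Necessity.} Let $n$ be the order of $x$ modulo $\Lambda$. From \eqref{FS}, \eqref{formula} and \eqref{theta} we obtain
\begin{equation}
\nu_k(\CL_x)=e^{\pi ikx^2}\delta_{n|k}+(p-1)\,\delta_{p|k}\ ,
\end{equation}
where $\delta_{n|k}$ is $1$ if $n$ divides $k$ and $0$ otherwise. If $T_{\CL_x}$ is a Hauptmodul, all these numbers have absolute value $0$ or $p$, by theorem \ref{th:obstruction}. Taking $k=n$ shows that $p$ divides $n$. Taking $k=p$ then shows that $n=p$. For $p=2$ we have $g=-1$, and this contradicts $(1-g)x\notin\Lambda$. So $p$ is odd and $\nu_p(\CL_x)\ne0$. The equality $|\nu_p(\CL_x)|=p$ now gives $px^2\in2\ZZ$.

By theorem \ref{th:obstruction}(4), $Z_x$ has rational coefficients. It therefore equals its Galois conjugates $Z_{kx}$, $0<k<p$. By \eqref{theta} with $(c,d)=(1,0)$, all the cosets $kx+\Lambda$ have the same theta series. Let $\rho\in\frac2p\ZZ$ be their minimal norm. If $\rho=2$, we are in case (B).

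Otherwise $\rho\le2-2/p$. Since $t_p(-1/\tau)$ vanishes at $\infty$, the lowest weight of $V_{\CL_x}$ is $\rho/2<1$. By \eqref{Fricke}, each coset has exactly $p$ vectors $u_1,\dots,u_p$ of norm $\rho$. Then
\[
2p(p-1)\le\sum_{i<j}(u_i-u_j)^2=p^2\rho-\Bigl(\sum_iu_i\Bigr)^2\le2p(p-1)\ .
\]
Equality holds throughout, so $\sum u_i=0$ and all $(u_i-u_j)^2=4$. This is case (A).

\emph{Sufficiency.} In both cases $x+\Lambda$ contains a vector of norm $2-2/p$ or $2$, so $px^2\in2\ZZ$. The right side of \eqref{theta} then depends only on $(c,d)$ modulo $p$, and $Z_x$ is invariant under $\Gamma_1(p)$. Define the $\Gamma_0(p)$-invariant function
\[
f=t_p+p^{1+r/2}/t_p\quad\text{in case (A)}\ ,\qquad f=t_p\quad\text{in case (B)}\ .
\]
We compare $Z_x$ and $f$ at an arbitrary cusp $\gamma\infty$. If $p$ divides $c$, then both $Z_x(\gamma\tau)$ and $f(\gamma\tau)$ are $q^{-1}+O(1)$. If not, we multiply $\gamma$ on the right by a translation so that $p$ divides $d$. Then
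\[
Z_x(\gamma\tau)=\frac1{\Delta(\tau)}\sum_{u\in cx+\Lambda}q^{u^2/2}\ ,\qquad f(\gamma\tau)=f(-1/\tau)\ .
\]
In case (B), both are bounded. In case (A), the coset has $p$ vectors of norm $2-2/p$ summing to zero, and by \eqref{gap} all other norms exceed $2$. So both functions are $p\,q^{-1/p}+O(1)$.

Thus $Z_x-f$ is holomorphic on the compact modular curve of $\Gamma_1(p)$, and is constant. By \eqref{formula}, $T_{\CL_x}$ differs from $pT_{pA}$, respectively $pT_{pB}$, by a constant. This constant is zero because $V(1)=0$.

\emph{Existence.} For $p=3$, take $\lambda\in\Lambda$ of norm $4$ or $6$ and put $x=(1-g)^{-1}\lambda$. The vectors $x,gx,g^2x$ are congruent modulo $\Lambda$ and sum to zero, so $3x\in\Lambda$. They have norm $\lambda^2/3$, and their differences have norm $\lambda^2$. If $\lambda^2=4$, then (A) holds. If $\lambda^2=6$, then (B) holds by \eqref{gap}.

For $p=5,7,13$, take a deep hole $x$ of type $A_{p-1}^r$ \cite{CS}. Then $x+\Lambda$ contains vectors $u_i$, $i\in\ZZ/p\ZZ$, of norm $2$ that form an affine $A_{p-1}$ diagram. They sum to zero, so $px\in\Lambda$. For $0<k<p$, the $p$ vectors $u_{i+1}+\dots+u_{i+k}$ lie in $kx+\Lambda$, have norm $2$, and sum to zero. By \eqref{gap}, $kx$ is a deep hole.

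It remains to arrange that $(1-g)x\notin\Lambda$. Conditions (A) and (B) are invariant under $Co_0$. If $g$ fixed every point of the $Co_0$-orbit of $x$ modulo $\Lambda$, then so would its normal closure, which is all of $Co_0$. This is impossible, because $-x\not\equiv x$. We can therefore replace $x$ by a point of its orbit that is not fixed by $g$.
\end{proof}

For $p=3$, these defects generate a category in which all the other simple objects are under control.

\begin{theorem}\label{th:example}
For each class $C\in\{3A,3B\}$ there is a strongly rational subVOA $W\subset V^\natural$ such that $\calC_W$ is a Moonshine category of global dimension $27$. Its simple objects are the $\CL_k$, for $k$ in a subgroup $K\subset\MM$ of order $9$, and two defects $\CL,\CL^*$ of dimension $3$. They satisfy
\begin{equation}
\CL_k\CL=\CL=\CL\CL_k\ ,\qquad\CL\CL^*=\sum_{k\in K}\CL_k\ ,\qquad\CL^2=3\CL^*\ ,
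\end{equation}
and $T_\CL=T_{\CL^*}=3T_C$.
\end{theorem}

\begin{proof}
Take $p=3$ and $x$ as in case (A) or (B) of theorem \ref{th:Leech}. Let $x'=(1-g)x\notin\Lambda$. Since $(1-g)^2=-3g$ and $3x\in\Lambda$, the class of $x'$ is fixed by $g$. Hence $\sigma_x$ and $\sigma_{x'}$ generate a group $\ZZ_3^2$ normalized by $H$, and $G=\langle\hat g,\sigma_x\rangle$ has order $27$. Let $W=U^G$.

The normalizer $G_0=H\times\langle\sigma_{x'}\rangle$ of $H$ is a normal subgroup of index $3$. Each of the three cosets of $H$ in $G_0$ supports three invertible $A$-bimodules \cite{Ost}. The two other cosets of $G_0$ are the double cosets $H\sigma_x^{\pm1}H$. They support $\CL=\CL_x$ and $\CL^*=\CL_{-x}$, and no other simple objects. The category $\calC_W$ is graded by $G/G_0\cong\ZZ_3$, and the fusion rules follow from this grading, the dimensions and Frobenius reciprocity.

The nine invertible objects act by elements of the Monster, so their series are Hauptmoduls by \cite{Bor}. The series of $\CL_{\pm x}$ are given by theorem \ref{th:Leech}.
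\end{proof}

Explicitly, the two non-invertible series are
\begin{align*}
3T_{3A}(\tau)&=3\bigl(q^{-1}+783q+8672q^2+65367q^3+\dots\bigr)\ ,\\
3T_{3B}(\tau)&=3\bigl(q^{-1}+54q-76q^2-243q^3+\dots\bigr)\ .
\end{align*}
The fusion rules are those of the representations of an extraspecial group of order $27$.

\begin{corollary}
There is no largest Moonshine category.
\end{corollary}

\begin{proof}
For every $g\in\MM$, the defects preserving $V^{\langle g\rangle}$ form a Moonshine category, by \cite{CM,Bor}. A largest Moonshine category would therefore contain every $\CL_g$. It would also contain the non-invertible defects of theorem \ref{th:example}, which contradicts theorem \ref{th:max}.
\end{proof}

\bigskip

Finally, we justify the claim made at the start of section \ref{s:finite}. Let $p=2$, take $s\in Co_0$ with $s^2=-1$, and choose a lift $\hat s$ commuting with $\hat g$. For odd $m$, let $G$ be the finite solvable group generated by $\hat g$, $\hat s$ and all $\sigma_x$ with $mx\in\Lambda$. If $x\notin\Lambda$, then $y=\hat s\sigma_x$ does not commute with $\hat g$, so $X_y$ is simple of dimension $2$. Only zero momentum contributes to \eqref{free}, and $\det(1\mp sq)=(1+q^2)^{12}$. Hence
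\begin{equation}
T_{X_y}(\tau)=2\,\frac{\eta(2\tau)^{12}}{\eta(4\tau)^{12}}=2\,T_{4D}(\tau)\ ,
\end{equation}
independently of $x$. Each double coset $HyH$ has four elements. So at least $(m^{24}-1)/4$ non-isomorphic simple defects have this same Hauptmodul, and $m$ is arbitrary.

We have not listed the maximal Moonshine categories that do not contain the Monster, nor computed the constant $B$. By theorems \ref{th:finite} and \ref{th:example}, such categories exist, and they fall into finitely many equivalence classes of fusion categories.

\end{document}
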